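\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\cost}{\mathrm{cost}}

\title{Approximating Approximate Distance Oracles, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz and Zhang posed the problem of finding the smallest distance oracle of a prescribed type for a given $n$-point metric. Their main result is that the best achievable approximation ratio is $\Theta(\log n)$, both for stretch $3$ Thorup-Zwick oracles and for P\u{a}tra\c{s}cu-Roditty oracles. We give a short proof that handles the two oracles with one algorithm and one reduction. The original hardness proof for Thorup-Zwick oracles starts from Label Cover and uses set systems built from almost independent sample spaces. We show that a direct reduction from ordinary Set Cover is enough. This also weakens the complexity assumption to $\mathbf{P}\ne\mathbf{NP}$, and gives hardness on unweighted graphs.

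We also reprove their $\Omega(n^{\frac1k-\frac1{2^{k-1}}})$ integrality gap for stretch $2k-1$, using a counting argument in place of an induction and a convex minimization.
\end{abstract}

\section{Introduction}\label{sec:intro}

An approximate distance oracle is a compressed representation of an $n$-point metric space $(V,d)$ from which distances can be estimated quickly. Its \emph{stretch} is at most $t$ if the estimate for each pair $u,v$ lies between $d(u,v)$ and $t\cdot d(u,v)$. Thorup and Zwick~\cite{TZ05} achieved stretch $2k-1$ with space $O(kn^{1+1/k})$ for every integer $k\ge1$. For unweighted graphs, P\u{a}tra\c{s}cu and Roditty~\cite{PR10} obtained estimates of at most $2d(u,v)+1$ with space $O(n^{5/3})$.

Both constructions begin by sampling some points, which we call \emph{centers}, and the centers determine which distances are stored. Every choice of centers gives a correct oracle, but some choices give much smaller oracles than others. Dinitz and Zhang~\cite{DZ17} asked how well the centers can be chosen for a given input. Their main result gives matching logarithmic upper and lower bounds on the approximation ratio, for the stretch $3$ Thorup-Zwick oracle and for the P\u{a}tra\c{s}cu-Roditty oracle. For larger stretch, they showed that the natural linear program has a polynomial integrality gap.

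Most of the work in their main result goes into the Thorup-Zwick lower bound. Their reduction encodes a covering problem in which a set costs $n$, while an uncovered element costs much less than $n$. A cheap oracle may therefore leave some elements uncovered, and they need instances in which it is hard even to cover almost everything. To get such instances they reopen the reduction from Label Cover to Set Cover~\cite{Feige98} and run it with a robust kind of set system, constructed from almost independent sample spaces~\cite{AGHP92}.

In this paper we show that this step can be dropped. Represent each element by a clique. If no center lies in the clique or next to it, then the oracle stores every distance inside it. A clique has quadratically more pairs than points, so we can make the number of pairs in a single clique as large as the number of points in the whole instance. An uncovered element then costs at least as much as a set, and any Set Cover instance will do. We complete the proof of the main result with one rounding argument for both oracles, and then give a short proof of the integrality gap.

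\paragraph{Relationship to Earlier Work.}
The closest work is~\cite{DZ17} itself, and we know of no other proofs of these results. Several of our ingredients come from there. Dinitz and Zhang already replace elements by cliques in their P\u{a}tra\c{s}cu-Roditty lower bound; our observation is that this gadget also settles the Thorup-Zwick case. We combine it with the standard reduction to domination in split graphs (see~\cite{Bertossi84}), which joins the sets into a clique. Our linear program is a common form of theirs. We round it by thresholding the penalties, as is usual for prize-collecting problems~\cite{BGSW93}, and then follow Lov\'asz's analysis of greedy covering~\cite{Lovasz75}. The integrality gap instance and its fractional solution are also from~\cite{DZ17}. The new part there is the argument bounding the integral optimum.

Per-instance optimization has also been studied for spanners (e.g.,~\cite{DK11}) and hopsets~\cite{DKN25}. Kadria and Roditty~\cite{KR26} recently proved worst-case space lower bounds for a broad class of pivot-based oracles, which is a different question from the one considered here.

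\section{Definitions and Preliminaries}\label{sec:prelim}

Throughout, $(V,d)$ is a metric space with $n\ge2$ points. We write $d(u,A)=\min_{w\in A}d(u,w)$, with $d(u,\varnothing)=\infty$, and $B_u(v)=\{w\in V\mid d(u,w)\le d(u,v)\}$. For $x\in\mathbb{R}^V$ and $W\subseteq V$ we write $x(W)=\sum_{w\in W}x_w$. The problems below are those of~\cite{DZ17}, and $OPT$ denotes the minimum cost.

\subsection{Thorup-Zwick Distance Oracle}

The oracle of stretch $2k-1$ is specified by a chain $V=A_0\supseteq A_1\supseteq\dots\supseteq A_k=\varnothing$. At level $i\in[k]$, a point $u$ stores its distances to the points of
\[R_{iu}=\{v\in A_{i-1}\mid d(u,v)<d(u,A_i)\}.\]
The \emph{$TZ_k$-optimization problem} asks for a chain minimizing the cost $\sum_{u\in V}\sum_{i=1}^k|R_{iu}|$.

When $k=2$ the only choice is $A=A_1$, and $R_{2u}=A$ for every $u$. So the cost is
\[\cost(A)=n|A|+|R(A)|,\]
where $R(A)$ is the set of ordered pairs $(u,v)\in V\times V$ with
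\begin{equation}\label{eq:tz}
d(u,v)<d(u,A).
\end{equation}

\subsection{P\u{a}tra\c{s}cu-Roditty Distance Oracle}

Here distances are integers, and the oracle is specified by one set $A\subseteq V$. The \emph{$PR$-optimization problem} again asks to minimize $\cost(A)=n|A|+|R(A)|$, but now $R(A)$ is the set of unordered pairs $\{u,v\}$ of distinct points with
\begin{equation}\label{eq:pr}
d(u,v)<d(u,A)+d(v,A)-1.
\end{equation}
In both problems we say that the pairs in $R(A)$ are \emph{stored}.

\subsection{Our Results and Techniques}

Section~\ref{sec:main} proves the main result of Dinitz and Zhang (Theorems 2.4, 2.5, 2.7 and 2.8 in the arXiv version of~\cite{DZ17}). For the upper bounds, they use Hochbaum's facility location algorithm~\cite{Hochbaum82} for $TZ_2$ and randomized rounding for $PR$. We view both problems as hitting set with penalties.

\begin{theorem}\label{thm:upper}
Both $TZ_2$-optimization and $PR$-optimization can be approximated within a factor of $6\ln n+2$ in deterministic polynomial time.
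\end{theorem}

Both lower bounds come from a single graph. The only outside result we use is the hardness of ordinary Set Cover, which~\cite{DZ17} also uses for $PR$. For $TZ_2$ their theorem needs the stronger assumption $\mathbf{NP}\not\subseteq\mathbf{DTIME}(n^{O(\log\log n)})$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, if $\mathbf{P}\ne\mathbf{NP}$, neither $TZ_2$-optimization nor $PR$-optimization can be approximated within a factor of $c\ln n$ in polynomial time. This holds even for shortest-path metrics of unweighted graphs.
\end{theorem}

Section~\ref{sec:tzk} proves the integrality gap (their Theorem 2.6). The difficult part is to show that every chain on the $n$-cycle is expensive. The original proof is an induction over arcs of the cycle, supported by an inequality that is proved by analyzing the minimizer of a convex function. We instead count the points that store few distances.

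\begin{theorem}\label{thm:gap}
For each fixed $k>2$, the integrality gap of the relaxation $LP_{TZ_k}$ on the $n$-cycle is $\Omega(n^{\frac1k-\frac1{2^{k-1}}})$.
\end{theorem}

Dinitz and Zhang also consider an extension in which some points may be discarded as outliers. We do not treat that extension.

\section{$TZ_2$- and $PR$-Optimization Problems}\label{sec:main}

Every statement in this section applies to both problems.

\subsection{Upper Bound}

A pair avoids being stored exactly when $A$ hits every set on a short list.

\begin{lemma}\label{lem:families}
For each pair $p$ we can compute in polynomial time a family $\mathcal{F}_p$ of at most $n$ subsets of $V$ such that, for every $A\subseteq V$, we have $p\in R(A)$ if and only if $A$ is disjoint from some member of $\mathcal{F}_p$.
\end{lemma}

\begin{proof}
For $TZ_2$ and $p=(u,v)$, take the single set $B_u(v)$. For $PR$ and $p=\{u,v\}$, take the sets
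\[W_s=\{w\in V\mid d(u,w)<s\ \text{ or }\ d(v,w)\le d(u,v)+1-s\},\qquad s\in\{d(u,a)\mid a\in V\}.\]
The set $A$ is disjoint from $W_s$ exactly when $d(u,A)\ge s$ and $d(v,A)>d(u,v)+1-s$. Adding these inequalities gives~\eqref{eq:pr}. Conversely, \eqref{eq:pr} implies both of them for $s=d(u,A)$, or for any $s$ if $A$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute an optimal solution $(x,y)$ of the polynomial-size linear program
\[\begin{array}{rll}
\min& n\cdot x(V)+\sum_p y_p\\[2pt]
\text{s.t.}& y_p+x(W)\ge1&\forall p,\ \forall W\in\mathcal{F}_p\\[2pt]
& x,y\ge0.
\end{array}\]
By Lemma~\ref{lem:families}, the indicator vectors of any $A$ and of $R(A)$ are feasible, so the value is at most $OPT$.

Call a set $W\in\bigcup_p\mathcal{F}_p$ \emph{heavy} if $x(W)\ge\frac12$. There are at most $n^3$ heavy sets. Starting from $A=\varnothing$, repeatedly add a point that lies in the most heavy sets not yet hit, until all of them are hit.

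Let $X=x(V)$. If there is no heavy set, then $A=\varnothing$. Otherwise $X\ge\frac12$, and a point drawn from the distribution $x/X$ lies in each heavy set with probability at least $\frac1{2X}$. So each greedy step hits at least this fraction of the remaining sets, and at most $n^3e^{-t/(2X)}$ remain after $t$ steps. This gives $|A|\le6X\ln n+1$. In either case, $|A|\le(6\ln n+2)X$.

If $p\in R(A)$, then $A$ misses some $W\in\mathcal{F}_p$. This $W$ is not heavy, so $y_p>\frac12$. Therefore
\[\cost(A)\le(6\ln n+2)\,nX+2\sum_py_p\le(6\ln n+2)\,OPT.\qedhere\]
\end{proof}

\subsection{Lower Bound}

An instance of Set Cover is a finite nonempty universe $\mathcal{U}$ and a family $\mathcal{S}$ of sets whose union is $\mathcal{U}$. A \emph{cover} is a subfamily with the same union, and the goal is to find a smallest cover. Let $N=|\mathcal{U}|+|\mathcal{S}|$.

\begin{theorem}[\cite{RS97,DS14}]\label{thm:setcover}
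There is a constant $c_0>0$ such that, if $\mathbf{P}\ne\mathbf{NP}$, Set Cover cannot be approximated within a factor of $c_0\ln N$ in polynomial time.
\end{theorem}

Given $(\mathcal{U},\mathcal{S})$, build a graph as follows. The sets in $\mathcal{S}$ are vertices, and they form a clique. For each $e\in\mathcal{U}$, add a clique $K_e$ on $2N+1$ new vertices, and join each of these vertices to every set that contains $e$. The graph is connected; let $(V,d)$ be its shortest-path metric. The number of points is
\begin{equation}\label{eq:size}
n\le N(2N+1)=\binom{2N+1}{2},
\end{equation}
so each $K_e$ contains at least $n$ pairs of distinct points.

\begin{lemma}\label{lem:complete}
If $A\subseteq\mathcal{S}$ is a cover, then $\cost(A)\le2n|A|$.
\end{lemma}

\begin{proof}
Every point is within distance $1$ of $A$, so the right-hand sides of~\eqref{eq:tz} and~\eqref{eq:pr} are at most $1$. Hence no pair of distinct points is stored, and $\cost(A)\le n|A|+n\le 2n|A|$.
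\end{proof}

\begin{lemma}\label{lem:sound}
From any $A\subseteq V$ we can compute in polynomial time a cover of size at most $\cost(A)/n$.
\end{lemma}

\begin{proof}
Take the sets in $A\cap\mathcal{S}$, and for each element that they fail to cover, add one set containing it. Call such an element $e$ \emph{bad} if also $A\cap K_e=\varnothing$, and let $b$ be the number of bad elements. Each set added for an element $e$ that is not bad can be charged to a point of $A\cap K_e$. So the cover has size at most $|A|+b$.

If $e$ is bad, then $d(u,A)\ge2$ for every $u\in K_e$. For distinct $u,v\in K_e$, the right-hand sides of~\eqref{eq:tz} and~\eqref{eq:pr} are then at least $2$, while $d(u,v)=1$. So at least $n$ pairs inside $K_e$ are stored. The cliques are disjoint, and hence $\cost(A)\ge n|A|+nb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, a $(c\ln n)$-approximation for either problem yields a $(2c\ln n)$-approximation for Set Cover. Since $N\ge2$, inequality~\eqref{eq:size} gives $n\le N^4$. So Theorem~\ref{thm:setcover} rules this out for $c=c_0/8$.
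\end{proof}

\section{$TZ_k$-Optimization Problem}\label{sec:tzk}

\subsection{The LP}

The relaxation studied in~\cite{DZ17} is
\[\begin{array}{rll}(LP_{TZ_k}):\quad
\min&\sum_{i=1}^k\sum_{u,v\in V}y_{uv}^{(i)}\\[2pt]
\text{s.t.}&1=x_v^{(0)}\ge x_v^{(1)}\ge\dots\ge x_v^{(k)}=0&\forall v\in V\\[2pt]
&y_{uv}^{(i)}\ge x_v^{(i-1)}-x^{(i)}(B_u(v))&\forall u,v\in V,\ i\in[k]\\[2pt]
&y_{uv}^{(i)}\ge0&\forall u,v\in V,\ i\in[k].
\end{array}\]
A chain gives a feasible solution of the same cost, in which $x_v^{(i)}$ indicates $v\in A_i$ and $y_{uv}^{(i)}$ indicates $v\in R_{iu}$. Indeed, $v\in R_{iu}$ exactly when $v\in A_{i-1}$ and $A_i\cap B_u(v)=\varnothing$. The integrality gap on an instance is $OPT$ divided by the value of the LP.

\subsection{Integrality Gap}

The uniform fractional solution of~\cite{DZ17} is cheap on every metric.

\begin{lemma}\label{lem:frac}
The value of $LP_{TZ_k}$ is at most $k\,n^{1+\frac1{2^{k-1}}}$.
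\end{lemma}

\begin{proof}
Let $T=n^{1/2^{k-1}}$. Put $a_i=T^{1-2^i}$ for $0\le i<k$, and $a_k=0$. Then $x_v^{(i)}=a_i$ and $y_{uv}^{(i)}=\max\{0,\,a_{i-1}-a_i|B_u(v)|\}$ form a feasible solution.

Fix $u$, and first let $1\le i<k$. The $j$th closest point $v$ to $u$ has $|B_u(v)|\ge j$, so $y_{uv}^{(i)}$ is positive for at most $a_{i-1}/a_i$ points $v$. Thus $\sum_vy_{uv}^{(i)}\le a_{i-1}^2/a_i=T$. At the last level, $\sum_vy_{uv}^{(k)}=na_{k-1}=T$. Summing over $u$ and $i$ gives at most $knT$.
\end{proof}

For the integral optimum, we locate a point by naming its nearest center at each level, from the top down. These are the \emph{pivots} of Thorup and Zwick~\cite{TZ05}. On a cycle, a point that stores few distances has few options at each step.

\begin{lemma}\label{lem:count}
Fix a chain on the $n$-cycle and a real $t\ge0$. Call a point $u$ \emph{light} if $|R_{iu}|\le t$ for all $i\in[k]$. Then at most $(2t+1)^k$ points are light.
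\end{lemma}

\begin{proof}
Let $A_j$ be the last nonempty set of the chain, so $j<k$. Since $R_{j+1,u}=A_j$ for all $u$, we may assume $|A_j|\le t$. Let $p_j(u)$ be a point of $A_j$ nearest to $u$. For $i=j,\dots,1$, let $p_{i-1}(u)$ be a point of $R_{iu}\cup\{p_i(u)\}$ nearest to $u$. By the definition of $R_{iu}$, each $p_i(u)$ is a point of $A_i$ nearest to $u$. In particular, $p_0(u)=u$.

Fix $1\le i\le j$ and $q\in A_i$. The points of the cycle are covered by two shortest paths starting at $q$. Consider the light points $u$ with $p_i(u)=q$ on one of these paths. If there are any, let $z$ be the one farthest from $q$. For every such $u$ and every $v\in R_{iu}$,
\[d(z,v)\le d(z,u)+d(u,v)<d(z,u)+d(u,q)=d(z,q)=d(z,A_i).\]
So $R_{iu}\subseteq R_{iz}$, and $p_{i-1}(u)\in R_{iz}\cup\{q\}$. Taking both paths together, $p_{i-1}(u)$ has at most $2t+1$ possible values among the light points with $p_i(u)=q$.

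Thus $p_0(u)=u$ takes at most $|A_j|(2t+1)^j\le(2t+1)^k$ values as $u$ ranges over the light points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose $t$ with $(2t+1)^k=n/2$. By Lemma~\ref{lem:count}, for every chain at least $n/2$ points each contribute more than $t$ to the cost. Hence
\[OPT\ge\frac{nt}{2}=\frac n4\left((n/2)^{1/k}-1\right)=\Omega(n^{1+\frac1k}).\]
Dividing by the bound of Lemma~\ref{lem:frac} proves the theorem.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the logarithmic threshold for $TZ_2$- and $PR$-optimization follows from greedy rounding and a direct reduction from Set Cover. We have not tried to optimize the constant in either bound.

Our arguments do not answer the question of Dinitz and Zhang about approximating $TZ_k$-optimization for $k>2$. Lemma~\ref{lem:frac} shows that the basic LP cannot certify a cost above $kn^{1+1/2^{k-1}}$ on any metric. A natural first test for a stronger relaxation is whether it can reproduce the count in Lemma~\ref{lem:count}.

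\end{document}
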